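\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Phieven}{\Phi_{\mathrm{even}}}
\newcommand{\Phiodd}{\Phi_{\mathrm{odd}}}
\newcommand{\XK}{X\smallsetminus K}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{numbered}[lemma]{$\!\!$}
\newenvironment{para}[1]{\begin{numbered}\textbf{#1}}{\end{numbered}}

\begin{document}

\title{Marked simplices and the Crapo complementation\\[4pt]
formula for decomposition spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the complementation formula
  $\mu^X=\mu^{\XK}+\mu^X*\zeta^K*\mu^X$ of G\'alvez-Carrillo, Kock and
  Tonks, for a convex subspace $K$ of a complete decomposition space $X$.
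  As in their theorem, the result is an explicit equivalence of
  $\infty$-groupoids, with no finiteness hypothesis. The triple convolution
  counts nondegenerate simplices with a marked vertex or a marked principal
  edge in $K$. By convexity, the available marks on a simplex that meets
  $K$ form a path, and a path has one more vertex than it has edges. The
  proof starts from the definitions, and uses neither reduced covers nor
  semi-ikeo maps.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

By a theorem of Hall~\cite{Hall}, basic to Rota's theory of incidence
algebras~\cite{Rota}, the M\"obius function of a poset is an alternating
count of chains. This description carries over to the M\"obius categories
of Leroux~\cite{Leroux}, where Lawvere and Menni~\cite{LM} used it to make
M\"obius inversion \emph{objective}, that is, to obtain it from a bijection.
G\'alvez-Carrillo, Kock and Tonks~\cite{GKT1,GKT2} extended the objective
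theory to decomposition spaces, also known as $2$-Segal spaces~\cite{DK}.
There chains become nondegenerate simplices, and bijections become
equivalences of $\infty$-groupoids.

Crapo's complementation theorem for lattices~\cite{Crapo} was generalised by
Bj\"orner and Walker~\cite{BW} to a formula for the change in the M\"obius
function when a convex subset is deleted from a poset. Cianci and
Ottina~\cite{CO} gave a homological proof for finite posets.
G\'alvez-Carrillo, Kock and Tonks~\cite[Theorem~5.3.1]{GKT} then proved the
objective version: if $K$ is convex in a complete decomposition space $X$,
then
\begin{equation}\label{eq:crapo}
  \mu^X=\mu^{\XK}+\mu^X*\zeta^K*\mu^X ,
\end{equation}
in the sense that the two sides become equivalent spaces over $X_1$ once
the negative terms have been transposed.

Their proof, which they describe as close to that of Bj\"orner and Walker,
cuts a simplex into the parts before, inside and after $K$. Three lemmas
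(the meet, S- and T-lemmas) express such cuts as convolutions. A fourth (the
K-lemma) is an identity in the incidence algebra of $K$. A theory of
semi-ikeo maps serves to transport this identity to $X$ and, together with
a characterisation of decomposition spaces by reduced covers, to show that
$K$ and $\XK$ are decomposition spaces.

In this note we prove the same theorem without cutting simplices at the
boundary of $K$. Every term of degree $n$ in \eqref{eq:crapo} is a union of
components of one space, that of nondegenerate $n$-simplices of $X$, and is
specified by saying that certain vertices do or do not lie in $K$. So the
formula can be checked on one simplex at a time, where it says that a path
has one more vertex than it has edges. This observation replaces the four
lemmas. All convolutions are formed in $X$, so nothing has to be
transported, and the fact that $K$ and $\XK$ are decomposition spaces is
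also seen by looking at vertices.

The theorem, its degreewise form \eqref{eq:n}, and the notion of convexity
are due to~\cite{GKT}. Our three preparatory lemmas are also known in
substance from \cite{GKT1,GKT}; each is proved here in a few lines from the
definitions. Counting vertices against edges is a familiar use of the Euler
characteristic in inclusion--exclusion (see for instance~\cite{NW}), and we
claim no priority for it in the case of posets. The contribution is to show
that this count gives the whole objective theorem.

\section{Decomposition spaces}

This section fixes notation, following \cite{GKT1,GKT2}, and describes the
convolution of two spaces of simplices (Lemma~\ref{lem:conv}).

\subsection{Subspaces and the decomposition-space axiom}

\begin{para}{Subspaces.}
  Space means $\infty$-groupoid, and pullback means homotopy pullback. A
  \emph{subspace} $A\subset S$ is a union of connected components, or
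  equivalently a monomorphism into $S$. Subspaces correspond to subsets of
  $\pi_0S$, so they can be defined and compared by conditions on points.
  The pullback of a subspace along a map is its preimage, and a space
  partitioned into subspaces is canonically their sum.
\end{para}

\begin{para}{Simplices.}
  Let $X$ be a simplicial space. For $\sigma\in X_n$ we write $\sigma_i$
  for the $i$th vertex and $\sigma_{[i,j]}$ for the face on the vertices
  $i,i+1,\dots,j$. The \emph{principal edges} are the $\sigma_{[i-1,i]}$.
  A monotone map $[m]\to[k]$ is \emph{active} if it preserves the least and
  greatest elements, and \emph{inert} if it has the form $i\mapsto a+i$.
  The unique active map $[1]\to[n]$ induces the \emph{long edge} map
  $X_n\to X_1$, which for $n=0$ is $s_0$. We always regard a subspace of
  $X_n$ as a space over $X_1$ by means of this map.
\end{para}

\begin{para}{The axiom.}
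  The pushout of an active map $\alpha\colon[m]\to[k]$ along the inert map
  $[m]\to[a+m+b]$, $i\mapsto a+i$, is $[a+k+b]$. One calls $X$ a
  \emph{decomposition space} if all the resulting maps
  \begin{equation}\label{eq:axiom}
    X_{a+k+b}\longrightarrow X_{a+m+b}\times_{X_m}X_k
  \end{equation}
  are equivalences. The second component of this map sends $\sigma$ to
  $\sigma_{[a,a+k]}$. The first applies $\alpha^*$ to that stretch of
  $\sigma$, and keeps the vertices outside it.
\end{para}

\subsection{Convolution and nondegenerate simplices}

\begin{para}{Convolution.}
  A \emph{linear functional} on a decomposition space $X$ is a space over
  $X_1$, and equivalences of functionals are equivalences over $X_1$. The
  \emph{convolution} of two functionals is
  \[
    F*G=F\times_{X_1}X_2\times_{X_1}G ,
  \]
  where the pullbacks are taken along $d_2$ and $d_0$ respectively, and the
  map to $X_1$ is given by $d_1$. Being defined by pullback, convolution
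  distributes over arbitrary sums.
\end{para}

\begin{lemma}\label{lem:conv}
  Let $X$ be a decomposition space, let $p,q\geq0$, and let $A\subset X_p$
  and $B\subset X_q$ be subspaces. There is a canonical equivalence over
  $X_1$
  \[
    A*B\;\simeq\;
    \{\sigma\in X_{p+q}\mid \sigma_{[0,p]}\in A,\ \sigma_{[p,p+q]}\in B\}.
  \]
\end{lemma}

\begin{proof}
  Use \eqref{eq:axiom} with $m=1$, first for $(a,k,b)=(0,p,q)$ and then for
  $(a,k,b)=(1,q,0)$:
  \[
    X_{p+q}\;\simeq\;X_p\times_{X_1}X_{1+q}
    \;\simeq\;X_p\times_{X_1}X_2\times_{X_1}X_q\;=\;X_p*X_q .
  \]
  The composite sends $\sigma$ to $(\sigma_{[0,p]},\tau,\sigma_{[p,p+q]})$,
  where $\tau$ is the restriction of $\sigma$ along the map $[2]\to[p+q]$
  with values $0,p,p+q$. That map is active, so the equivalence lies over
  $X_1$. Now take the preimage of $A\times B\subset X_p\times X_q$ on both
  sides.
\end{proof}

\begin{para}{The M\"obius function.}
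  A decomposition space $X$ is \emph{complete} if $s_0\colon X_0\to X_1$ is
  a monomorphism. Edges outside its image are \emph{nondegenerate}. Let
  $\Phi^X_n\subset X_n$ be the subspace of simplices whose principal edges
  are all nondegenerate; in particular $\Phi^X_0=X_0$. (These are exactly
  the simplices not in the image of any degeneracy map
  \cite[Corollary~2.16]{GKT2}, and we call them nondegenerate.) Write
  $\Phieven^X$ and $\Phiodd^X$ for the sums of the functionals $\Phi_n^X$
  over even and odd $n$. The zeta functional and the M\"obius function are
  \[
    \zeta^X=X_1=\Phi^X_0+\Phi^X_1,
    \qquad
    \mu^X=\Phieven^X-\Phiodd^X .
  \]
  The difference is formal. An identity involving $\mu$ stands for the
  equivalence of functionals obtained by multiplying out and transposing
  the negative terms.
\end{para}

\section{Full inclusions and convexity}

\subsection{Full inclusions}

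A simplicial map $Y\to X$ is a \emph{full inclusion} if $Y_0\to X_0$ is a
monomorphism and each $Y_n$ is the pullback of $Y_0^{n+1}$ along the vertex
map $X_n\to X_0^{n+1}$. In other words,
\[
  Y_n=\{\sigma\in X_n\mid \sigma_0,\dots,\sigma_n\in Y_0\}.
\]
Any subspace of $X_0$ spans a full inclusion by this formula, since
simplicial operators create no new vertices. The \emph{complement}
$X\smallsetminus Y$ is the one spanned by $X_0\smallsetminus Y_0$.
Functionals on $Y$ are regarded as functionals on $X$ through
$Y_1\subset X_1$.

The next lemma ensures that the terms of \eqref{eq:crapo} are defined.

\begin{lemma}\label{lem:full}
  If $Y\to X$ is a full inclusion and $X$ is a complete decomposition
  space, then $Y$ is a complete decomposition space, and
  $\Phi^Y_n=\Phi^X_n\cap Y_n$.
\end{lemma}

\begin{proof}
  Under the equivalence \eqref{eq:axiom}, the subspace
  $Y_{a+m+b}\times_{Y_m}Y_k$ corresponds to those $\sigma\in X_{a+k+b}$
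  whose two components lie in $Y$. The vertices of the two components are
  together exactly the vertices of $\sigma$, so this subspace is
  $Y_{a+k+b}$. Thus $Y$ is a decomposition space. For $x\in X_0$, the edge
  $s_0x$ lies in $Y_1$ if and only if $x\in Y_0$. Hence
  $s_0\colon Y_0\to Y_1$ is a pullback of $s_0\colon X_0\to X_1$. It is
  therefore a monomorphism, and an edge of $Y$ is degenerate in $Y$ if and
  only if it is degenerate in $X$.
\end{proof}

\subsection{Convexity}

A full inclusion $K\to X$ is \emph{convex} if it is \emph{culf}, meaning
that its naturality squares for active maps are pullbacks. For
$\sigma\in X_n$ put
\[
  I(\sigma)=\{i\in[n]\mid\sigma_i\in K_0\}.
\]
This set depends only on the component of $\sigma$.

\begin{lemma}\label{lem:interval}
  If $K\subset X$ is convex, then $I(\sigma)$ is an interval of integers,
  possibly empty.
\end{lemma}

\begin{proof}
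  Let $i<j$ belong to $I(\sigma)$. By fullness, the long edge of
  $\sigma_{[i,j]}$ lies in $K_1$. The culf condition for $[1]\to[j-i]$ says
  that $K_{j-i}$ is the preimage of $K_1$ under the long edge map. So
  $\sigma_{[i,j]}$ lies in $K$, and hence so do all its vertices.
\end{proof}

\section{The complementation formula}

From now on $X$ is a complete decomposition space and $K\subset X$ is
convex. We omit the superscript $X$ from the functionals $\Phi$.

\subsection{Symbolic version}

It may help to see the count first with signs, when $X$ is the nerve of a
locally finite poset. By Hall's formula, $\mu^X*\zeta^K*\mu^X$ is a sum over
chains $x_0<\dots<x_n$ carrying one mark. The mark is either an element
$x_i\in K$, with weight $(-1)^n$, or a step $x_{i-1}<x_i$ inside $K$, with
weight $(-1)^{n-1}$. If a chain has $r\geq1$ elements in $K$, these are
consecutive, so the chain contributes
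\[
  (-1)^n\bigl(r-(r-1)\bigr)=(-1)^n .
\]
A chain that avoids $K$ contributes nothing. The total is therefore
$\mu^X-\mu^{\XK}$.

To make this count objective, we match each edge of the path with its
endpoint, which leaves only the first vertex unmatched.

\subsection{The explicit homotopy equivalence}

\begin{theorem}[G\'alvez-Carrillo--Kock--Tonks \cite{GKT}]\label{thm:crapo}
  Let $K$ be a convex subspace of a complete decomposition space $X$. Then
  \[
    \mu^X=\mu^{\XK}+\mu^X*\zeta^K*\mu^X .
  \]
  Precisely, there are explicit equivalences over $X_1$
  \begin{align}
    &\Phieven+\Phieven*\Phi^K_1*\Phiodd+\Phiodd*\Phi^K_1*\Phieven\notag\\
    &\qquad\simeq\;
    \Phieven^{\XK}+\Phieven*\Phi^K_0*\Phieven+\Phiodd*\Phi^K_0*\Phiodd,
    \label{eq:even}\\[6pt]
    &\Phiodd^{\XK}+\Phieven*\Phi^K_0*\Phiodd+\Phiodd*\Phi^K_0*\Phieven\notag\\
    &\qquad\simeq\;
    \Phiodd+\Phieven*\Phi^K_1*\Phieven+\Phiodd*\Phi^K_1*\Phiodd,
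    \label{eq:odd}
  \end{align}
  whose sum is the formula with its negative terms transposed.
\end{theorem}

\begin{proof}
  Fix $n\geq0$. For $0\leq i\leq n$, consider the subspaces
  \begin{align*}
    V_i&=\{\sigma\in\Phi_n\mid i\in I(\sigma)\},\\
    E_i&=\{\sigma\in\Phi_n\mid i-1\in I(\sigma)\text{ and }i\in I(\sigma)\},\\
    F_i&=\{\sigma\in\Phi_n\mid i\text{ is the least element of }I(\sigma)\}.
  \end{align*}
  Note that $E_0$ is empty. By Lemma~\ref{lem:full}, $\Phi_n^{\XK}$ consists
  of the $\sigma\in\Phi_n$ with $I(\sigma)$ empty. We have partitions
  \[
    \Phi_n=\Phi_n^{\XK}+\sum_i F_i
    \qquad\text{and}\qquad
    V_i=F_i+E_i .
  \]
  The first holds because $I(\sigma)$ is either empty or has a least
  element. The second holds because $I(\sigma)$ is an interval
  (Lemma~\ref{lem:interval}). Hence
  \begin{equation}\label{eq:count}
    \Phi_n+\sum_i E_i
    \;\simeq\;\Phi_n^{\XK}+\sum_i(F_i+E_i)
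    \;\simeq\;\Phi_n^{\XK}+\sum_i V_i .
  \end{equation}
  This only regroups summands, so it is an equivalence over $\Phi_n$, and
  therefore over $X_1$.

  Now $\Phi_0^K=K_0$, and by Lemma~\ref{lem:full}, $\Phi^K_1$ consists of
  the nondegenerate edges with both ends in $K_0$. Since nondegeneracy is a
  condition on each principal edge separately, two applications of
  Lemma~\ref{lem:conv} give, for either bracketing,
  \begin{align*}
    \Phi_i*\Phi^K_0*\Phi_{n-i}&\simeq V_i &&(0\leq i\leq n),\\
    \Phi_{i-1}*\Phi^K_1*\Phi_{n-i}&\simeq E_i &&(1\leq i\leq n).
  \end{align*}
  Thus \eqref{eq:count} reads
  \begin{equation}\label{eq:n}
    \Phi_n+\sum_{s+1+t=n}\Phi_s*\Phi^K_1*\Phi_t
    \;\simeq\;
    \Phi_n^{\XK}+\sum_{s+t=n}\Phi_s*\Phi^K_0*\Phi_t .
  \end{equation}
  Summing over even $n$ gives \eqref{eq:even}. Summing over odd $n$ and
  exchanging the two sides gives \eqref{eq:odd}.
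\end{proof}

\begin{remark}
  The equivalence \eqref{eq:n} keeps the simplex and changes only the mark.
  A marked edge is replaced by its endpoint. An unmarked simplex gets a mark
  at its first vertex in $K$, and stays unmarked if it has no such vertex.
  For $K=X$ this is the matching used in the K-lemma
  \cite[Lemma~5.2.1]{GKT}.
\end{remark}

\subsection{Finiteness conditions and cardinality}

It remains to record the numerical consequence, also stated in~\cite{GKT}. A
space $S$ is \emph{finite} if it has finitely many components, each with
finitely many nontrivial homotopy groups, all finite. Its \emph{cardinality}
is
\[
  |S|=\sum_{x\in\pi_0S}\ \prod_{i\geq1}|\pi_i(S,x)|^{(-1)^i}.
\]
A complete decomposition space $X$ is \emph{M\"obius} if, over each edge
$e$, the fibres $(X_n)_e$ are finite and the fibres $(\Phi_n)_e$ are empty
for large $n$. (In \cite{GKT2} each component of $X_1$ is also required to
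be finite. This condition passes to subspaces, so it makes no difference
below.)

For such an $X$, a functional $F$ with finite fibres has a cardinality
$|F|\colon\pi_0X_1\to\Q$, given by $e\mapsto|F_e|$. Cardinality takes sums
to sums, and convolution to the product of the incidence algebra over $\Q$
\cite{HLA,GKT2}. The M\"obius function of that algebra is
$|\mu^X|=|\Phieven|-|\Phiodd|$ \cite{GKT2}.

\begin{cor}
  If $X$ is M\"obius and $K\subset X$ is convex, then $K$ and $\XK$ are
  M\"obius, and in the incidence algebra of $X$ over $\Q$ we have
  \[
    |\mu^X|=|\mu^{\XK}|+|\mu^X|*|\zeta^K|*|\mu^X| ,
  \]
  where functions on $K$ and on $\XK$ are extended by zero.
\end{cor}

\begin{proof}
  Let $Y$ be $K$ or $\XK$. By Lemma~\ref{lem:full}, $Y$ is a complete
  decomposition space, and $(Y_n)_e\subset(X_n)_e$ and
  $(\Phi^Y_n)_e\subset(\Phi_n)_e$ are subspaces, both empty if
  $e\notin Y_1$. So $Y$ is M\"obius. Over an edge $e$, each side of
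  \eqref{eq:n} is a finite sum of subspaces of $(\Phi_n)_e$. Hence both
  sides of \eqref{eq:even} and \eqref{eq:odd} have finite fibres. Take
  cardinalities, add the two equations, and rearrange.
\end{proof}

For the nerve of a locally finite poset, this is the formula of Bj\"orner
and Walker.

\end{document}
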